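\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}

\begin{document}

\title[Rational curves of degree at most $12$ on a general quintic]
{A short proof of the finiteness of rational curves \\
of degree at most $12$ on a general quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ballico and Fontanari that the smooth
rational curves of degree $12$ on a general quintic threefold are finite in
number. The same argument covers all lower degrees and, for curves lying in a
hyperplane, all degrees.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is a short proof of the following cases of Clemens'
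conjecture (\cite{c}):

\begin{theorem}\label{main}
For every $d\le 12$, the smooth rational curves of degree $d$ on a general
quintic threefold form a finite set.
\end{theorem}

The case $d=12$ is the main result of Ballico and Fontanari \cite{bf}. It was
preceded by \cite{k} for $d\le 7$, by \cite{n} and \cite{jk} for $d=8,9$, by
\cite{c1} for $d=10$, and by \cite{c2} and \cite{da} for $d=11$. None of these
results is used below. Nor do we use the preprint \cite{w}, which announces a
proof in all degrees; the general statement is still presented as a conjecture
in \cite{de}.

We start from the usual dimension count. The smooth rational curves of degree
$d$ in $\PP^4$ are parametrized by a variety $M_d$ of dimension $5d+1$. For
$C\in M_d$ and $t\ge 1$ set $e_t:=h^1(\Ii_C(t))$, so that
\begin{equation}\label{rr}
h^0(\Ii_C(t))=\binom{t+4}{4}-(td+1)+e_t.
\end{equation}
Partition $M_d$ into finitely many irreducible locally closed subsets, called
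\emph{strata}, on which $e_1,\dots,e_5$ are constant. If $\Gamma$ is a stratum
and $d\le 12$, the pairs formed by a curve of $\Gamma$ and a quintic containing
it have dimension $\dim\Gamma+124-5d+e_5$. Quintics form a $\PP^{125}$, so a
general one contains only finitely many curves of $\Gamma$ as soon as
\begin{equation}\label{goal}
\dim\Gamma+e_5\le 5d+1.
\end{equation}
This is obvious when $e_5=0$, in particular for lines and conics.

For non-degenerate curves, the idea is to deduce (\ref{goal}) from the
\emph{same inequality for quadrics or cubics}. If $e_5>0$, then the least degree
$t$ of a hypersurface containing $C$ is $2$ or $3$, and $e_5\le e_t$
(Lemma \ref{descent}). The inequality $\dim\Gamma+e_t\le 5d+1$ says that quadrics
and cubics do not carry too many rational curves, and this follows from
adjunction (Lemmas \ref{adj} and \ref{fano}). For degenerate curves, a tangent
space computation shows that containing a smooth rational curve of degree $\ge 3$
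imposes at least four conditions on a quintic surface (Lemma \ref{nl}), while a
hyperplane of $\PP^4$ has just four parameters. This step works in every degree.

In this way we dispense with the study of multisecant lines and conics, the
classification of special zero-dimensional schemes, the maximal rank theorems and
the liaison arguments needed in \cite{bf}. Apart from resolution of
singularities, generic smoothness and Bertini's theorems, we quote three
classical facts.
\begin{itemize}
\item[(A)] A general hyperplane section of an integral non-degenerate curve in
$\PP^4$ is a set of points in linearly general position in the hyperplane
(\cite[Chapter III, \S 1]{acgh}).
\item[(B)] If $H$ is a nef and big divisor on a smooth projective variety $X$,
then $H^1(K_X+H)=0$ (Kawamata--Viehweg, \cite[Theorem 4.3.1]{l}).
\item[(C)] A cubic surface with isolated singularities and no triple point has at
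worst rational double points (\cite{bw}).
\end{itemize}

Several ideas are borrowed. Passing from $e_5$ to lower twists through hyperplane
sections is the method of \cite{da} and \cite{bf}. Quadrics and cubics through
the curve already occur in \cite{c2}, and in \cite{bf} the curves on a singular
quadric are counted by blowing up its vertex. Bounding families of rational
curves by adjoint divisors on the variety they sweep out is the point of view of
\cite{lt}. Section \ref{deg} is modelled on the infinitesimal Noether--Lefschetz
theory of \cite{g} and \cite{v}; we work with the normal bundle of the curve, so
that the surface may be singular. Curves on smooth hyperplane sections were
studied in \cite{b}.

As in \cite{bf}, only finiteness is proved: we say nothing about singular
rational curves, or about normal bundles in the quintic. The ground field is
$\CC$, and ``general'' refers to a dense Zariski open set.

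\section{Non-degenerate case}\label{non}

The first lemma is classical: part (a) is due to Castelnuovo, and for part (b)
see \cite{t}. We include a proof.

\begin{lemma}\label{points}
Let $Z\subset\PP^3$ be a set of at most $12$ points in linearly general position
and let $t\ge 4$. Then:

\quad {\rm (a)} $h^1(\Ii_Z(3))\le 2$ and $h^1(\Ii_Z(t))=0$;

\quad {\rm (b)} the map
$H^0(\Oo_{\PP^3}(1))\otimes H^0(\Ii_Z(t))\to H^0(\Ii_Z(t+1))$ is surjective.
\end{lemma}

\begin{proof}
By the Euler sequence tensored with $\Ii_Z(t+1)$, part (b) follows from
$h^1(\Ii_Z\otimes\Omega^1_{\PP^3}(t+1))=0$. Adding general points to $Z$ does not
decrease any of these $h^1$, so we assume that $Z$ has exactly $12$ points.

Fix $p\in Z$. Any $3s$ or fewer points of $Z\setminus\{p\}$ lie on a union of $s$
planes missing $p$. Hence any $3s+1$ or fewer points of $Z$ impose independent
conditions on forms of degree $s$. This gives (a).

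Take distinct $q,q'\in Z\setminus\{p\}$ and linear equations $x,y$ of the line
$\langle q,q'\rangle$ with $x(p)=0$, so that $y(p)\ne 0$. Let $g$ be a cubic form
vanishing at the remaining nine points but not at $p$. The section
$y^{t-4}g\cdot(y\,dx-x\,dy)$ of $\Omega^1_{\PP^3}(t+1)$ vanishes on
$Z\setminus\{p\}$, and its value at $p$ is a non-zero conormal vector to the
plane $\langle p,q,q'\rangle$. When $q,q'$ are chosen among three fixed points,
the three values so obtained span the fiber at $p$. Since $p$ is arbitrary,
$H^0(\Omega^1_{\PP^3}(t+1))$ surjects onto $H^0(\Omega^1_{\PP^3}(t+1)|_Z)$. As
$h^1(\Omega^1_{\PP^3}(t+1))=0$, we get the required vanishing.
\end{proof}

The strict inequalities in the next proof come from an argument of Mumford
(\cite[Lecture 14]{m}).

\begin{lemma}\label{descent}
Let $C\in M_d$, $d\le 12$, be a non-degenerate curve with $e_5>0$. Then
$e_3\ge e_5+2$, $e_2\ge e_5$, and $C$ lies on a cubic hypersurface.
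\end{lemma}

\begin{proof}
Let $M$ be a general hyperplane. By (A), Lemma \ref{points} applies to
$Z:=C\cap M$. Consider the exact sequence
\[
H^0(\Ii_C(t))\xrightarrow{r_t}H^0(\Ii_{Z,M}(t))\to H^1(\Ii_C(t-1))
\to H^1(\Ii_C(t))\to H^1(\Ii_{Z,M}(t)).
\]
Part (a) gives $e_2\ge e_3-2$, and $e_{t-1}-e_t=\dim\operatorname{coker}r_t$ for
$t\ge 4$. Suppose that $e_{t-1}=e_t$ for some $t\ge 4$. Then $r_t$ is surjective,
and by part (b) so is $r_s$ for every $s\ge t$. Hence $e_s$ is constant for
$s\ge t-1$, and this constant is zero by Serre vanishing. Since $e_5>0$, we
conclude that $e_3>e_4>e_5$, and both inequalities follow. Finally $e_3\ge 3$,
so (\ref{rr}) gives $h^0(\Ii_C(3))=34-3d+e_3>0$.
\end{proof}

Call a cubic hypersurface of $\PP^4$ \emph{special} if it is singular along a
plane or has multiplicity $3$ along a line. In suitable coordinates its equation
lies in $(x_0,x_1)^2$ or in $(x_0,x_1,x_2)^3$. These ideals contain respectively
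$13$ and $10$ cubic monomials, and both planes and lines depend on $6$
parameters. Thus special cubics form a family of dimension at most $18$.

\begin{lemma}\label{adj}
Let $\Phi\subset M_d$ be an irreducible locally closed set of non-degenerate
curves, all contained in an integral hypersurface $Q$. Then $\dim\Phi\le 3d$. If
$Q$ is a non-special cubic, then $\dim\Phi\le 2d$.
\end{lemma}

\begin{proof}
We may assume $\dim\Phi>0$. The closure $Y\subseteq Q$ of the union of the curves
of $\Phi$ is then irreducible of dimension $n\in\{2,3\}$. It is non-degenerate,
so $\deg Y\ge 2$. Let $X\to Y$ be a projective resolution of singularities and
let $H$ be the pull-back of the hyperplane class; it is nef and big.

After shrinking $\Phi$, the strict transforms of its curves form a family of
smooth rational curves dominating $X$. By generic smoothness, the normal bundle
$N$ of a general member $C'\cong\PP^1$ is generically spanned, so $h^1(N)=0$ and
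\[
\dim\Phi\le h^0(N)=-K_X\cdot C'+n-3.
\]
A general $C'$ is not contained in a given effective divisor, and $H\cdot C'=d$.
Hence
\begin{equation}\label{eff}
h^0(K_X+mH)>0\quad\Longrightarrow\quad\dim\Phi\le md+n-3.
\end{equation}

The pull-back $S\subset X$ of a general hyperplane $M$ is smooth and irreducible.
By adjunction and (B), the restriction map
\begin{equation}\label{lift}
H^0(X,K_X+(j+1)H)\to H^0(S,K_S+jH)
\end{equation}
is surjective for all $j\ge 1$. Cutting $n-1$ times, we find that $H^0(K_X+nH)$
surjects onto $H^0(K_B+H)$, where $B$ is a smooth irreducible curve with
$H\cdot B=\deg Y$. The latter space has dimension $g(B)-1+\deg Y>0$. So
(\ref{eff}) gives $\dim\Phi\le 2d-1$ if $n=2$, and $\dim\Phi\le 3d$ if $n=3$.

It remains to treat the case in which $Y=Q$ is a non-special cubic. A general
plane section of $Q$ is an integral cubic curve, so it has at most one singular
point. Thus a surface in $\Sing Q$ would be a plane, and therefore
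$\dim\Sing Q\le 1$. By Bertini's theorem the cubic surface $Q\cap M$ is smooth
outside the finite set $M\cap\Sing Q$.

Moreover, $Q\cap M$ has no triple point. Indeed, the triple points of $Q$ form a
linear space, so there is at most one, and $M$ misses it. A double point of $Q$
is triple on $Q\cap M$ only if $M$ is a component of its tangent cone, and such
hyperplanes form a family of dimension at most $1$.

By (C), $Q\cap M$ has at worst rational double points, which are canonical
singularities. Since $\omega_{Q\cap M}\cong\Oo_{Q\cap M}(-1)$ and $S\to Q\cap M$
is a resolution, we get $h^0(K_S+H)>0$. Now (\ref{lift}) gives $h^0(K_X+2H)>0$,
and (\ref{eff}) gives $\dim\Phi\le 2d$.
\end{proof}

\begin{lemma}\label{fano}
Let $\Gamma\subset M_d$, $d\le 12$, be a stratum, and let $t$ be the least degree
of a hypersurface containing a curve of $\Gamma$. If $t\in\{2,3\}$, then
$\dim\Gamma+e_t\le 5d+1$.
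\end{lemma}

\begin{proof}
Let $J$ be the variety of pairs $(C,Q)$ with $C\in\Gamma$ and $Q\in|\Ii_C(t)|$.
By the minimality of $t$, each $C$ is non-degenerate and each $Q$ is integral. We
compute $\dim J$ from the first projection using (\ref{rr}), and we bound it from
the second projection using Lemma \ref{adj}. For $t=2$ we get
\[
\dim\Gamma+13-2d+e_2=\dim J\le 14+3d.
\]
For $t=3$, counting non-special and special cubics separately, we get
\[
\dim\Gamma+33-3d+e_3=\dim J\le\max\{34+2d,\ 18+3d\}=34+2d.
\]
In both cases this is the stated inequality.
\end{proof}

Now let $\Gamma\subset M_d$, $d\le 12$, be a stratum of non-degenerate curves
with $e_5>0$. By Lemma \ref{descent}, the integer $t$ of Lemma \ref{fano} is $2$
or $3$, and $e_5\le e_t$. Hence
\[
\dim\Gamma+e_5\le\dim\Gamma+e_t\le 5d+1.
\]
This is (\ref{goal}), and Theorem \ref{main} is proved for non-degenerate curves.

\section{Degenerate case}\label{deg}

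In this section $d\ge 3$ is arbitrary. Set $R_j:=H^0(\Oo_{\PP^3}(j))$, so that
$\dim R_5=56$. For a curve $C\subset\PP^3$ of degree $d$, twists always refer to
the line bundle $\Oo_C(1)$, of degree $d$. We need one more estimate in the style
of Castelnuovo.

\begin{lemma}\label{mult}
Let $C\subset\PP^3$ be a smooth rational curve of degree $d\ge 3$, let $L$ be a
line bundle of degree at most $d$ on $C$, and let $U\subseteq H^0(L)$ be a
subspace with $\dim U\ge d-2$. Let $U_j$ be the image of
$U\otimes R_j\to H^0(L(j))$. Then $\dim U_3\ge 4d-5$.
\end{lemma}

\begin{proof}
Let $Z=C\cap\{\ell=0\}$ be a general plane section. It consists of $d$ distinct
points, none of them a base point of $U$. Trivialize $L|_Z$, and trivialize
$\Oo_Z(1)$ by a linear form vanishing nowhere on $Z$. The restrictions of the
spaces $U_j$ to $Z$ then form a chain $V_0\subseteq V_1\subseteq\cdots$ in the
algebra $H^0(\Oo_Z)=\CC^d$. Since $h^0(L(-1))\le 1$, we have $\dim V_0\ge d-3$.

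If $V_j=V_{j+1}$, then $V_j$ is stable under multiplication by the affine
coordinates, so it is an ideal of $H^0(\Oo_Z)$. Its elements have no common zero,
so it is the whole algebra. Thus the chain increases strictly until it reaches
dimension $d$, and $\dim V_j\ge d-3+j$ for $j\le 3$. The kernel of $U_j\to V_j$
contains $\ell\,U_{j-1}$, hence
\[
\dim U_3\ge\dim U+\sum_{j=1}^3\dim V_j\ge(d-2)+(d-2)+(d-1)+d=4d-5.\qedhere
\]
\end{proof}

Let $P_d$ be the variety of pairs $(C,F)$, where $C\subset\PP^3$ is a smooth
rational curve of degree $d$ and $F\in R_5$ vanishes on $C$. No further condition
is imposed on $F$.

\begin{lemma}\label{nl}
Let $\Sigma$ be an irreducible component of $P_d$, $d\ge 3$, whose image in $R_5$
has codimension $c\le 4$. Then $c=4$ and $\dim\Sigma=52$.
\end{lemma}

\begin{proof}
Give $\Sigma$ the reduced structure and take a general $(C,F)\in\Sigma$. Let $N$
be the normal bundle of $C$ in $\PP^3$; it has rank $2$ and degree $4d-2$. Let
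$\Delta\subseteq C$ be the zero scheme of the map $dF\colon N\to\Oo_C(5)$. Every
tangent vector to $\Sigma$ at $(C,F)$ is a pair $(\sigma,G)\in H^0(N)\oplus R_5$
with
\begin{equation}\label{tangent}
dF(\sigma)+G|_C=0.
\end{equation}
By generic smoothness, the forms $G$ which occur make up a subspace
$T\subseteq R_5$ of codimension $c$. By (\ref{tangent}), they all vanish on
$\Delta$. A scheme of length at most $5$ imposes independent conditions on
quintics, so $\Delta$ has no subscheme of length $c+1$. Thus $\Delta$ is a
divisor on $C$ of degree $\delta\le c$, and we have an exact sequence
\begin{equation}\label{normal}
0\to A\to N\xrightarrow{dF}\Oo_C(5)(-\Delta)\to 0,
\end{equation}
where $A$ is a line bundle of degree $\delta-d-2<0$. Since $h^0(A)=0$, in
(\ref{tangent}) the form $G$ determines $\sigma$. Hence
$\dim\Sigma=\dim T=56-c$, and it only remains to exclude $c\le 3$.

Suppose $c\le 3$. Set $L:=\omega_C\otimes A^{-1}$, a line bundle of degree
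$d-\delta\ge 0$. Restriction to $C$, followed by the coboundary map of
(\ref{normal}) twisted by $\Oo_C(j-5)$, defines maps
\[
\partial_j\colon H^0(\PP^3,\Ii_\Delta(j))\to H^1(A(j-5))=H^0(L(5-j))^\vee,
\]
which commute with multiplication by forms. We compare $\partial_5$ with
$\partial_2$.

\quad (a) The source of $\partial_5$ has dimension $56-\delta$, and its kernel
contains $T$ by (\ref{tangent}). So $\rk\partial_5\le 3-\delta$, and the
annihilator $U\subseteq H^0(L)$ of the image of $\partial_5$ satisfies
\[
\dim U\ge(d-\delta+1)-(3-\delta)=d-2.
\]

\quad (b) By the Euler sequence $N(-1)$ is spanned. Its degree is $2d-2$, so both
its summands have degree at most $2d-2$, and $h^0(N(-3))=0$. Hence the kernel of
$\partial_2$ consists only of the quadrics containing $C$. Being smooth and
rational of degree $\ge 3$, the curve $C$ is not planar. We may therefore choose
coordinates $x_0,\dots,x_3$ with strictly increasing finite orders of vanishing
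at a point of $C$. The seven monomials
$x_0^2,x_0x_1,x_1^2,x_1x_2,x_2^2,x_2x_3,x_3^2$ have distinct orders of vanishing,
so they are linearly independent on $C$. As $\Delta$ imposes at most $\delta$
conditions on their span, we get $\rk\partial_2\ge 7-\delta$.

For $u\in U$, $g\in R_3$ and $q\in H^0(\PP^3,\Ii_\Delta(2))$ we have
$\langle\partial_2q,\,gu\rangle=\langle\partial_5(gq),\,u\rangle=0$. So the space
$U_3\subseteq H^0(L(3))$ annihilates the image of $\partial_2$, and (b) gives
\[
\dim U_3\le(4d-\delta+1)-(7-\delta)=4d-6.
\]
In view of (a), this contradicts Lemma \ref{mult}.
\end{proof}

\begin{theorem}\label{hyp}
Fix any $d\ge 3$. On a general quintic threefold, the smooth rational curves of
degree $d$ which do not span $\PP^4$ form a finite set.
\end{theorem}

\begin{proof}
The dual projective space is covered by five standard charts, so it is enough to
consider the hyperplanes $x_4=a_0x_0+\cdots+a_3x_3$ with $a\in\CC^4$. Identify
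each of them with $\PP^3$ by means of $x_0,\dots,x_3$. Restricting quintic forms
to these hyperplanes defines a map
\[
\rho\colon\CC^4\times H^0(\Oo_{\PP^4}(5))\to R_5.
\]
For fixed $a$ it is linear and surjective, so all fibers of $\rho$ have dimension
$4+126-56=74$.

Let $\Sigma$ be one of the finitely many components of $P_d$. It suffices to show
that, for a general $W\in H^0(\Oo_{\PP^4}(5))=\CC^{126}$, only finitely many
pairs $(a,C)$ satisfy $(C,\rho(a,W))\in\Sigma$. If the image of $\Sigma$ in $R_5$
has dimension at most $51$, then its preimage under $\rho$ has dimension at most
$125$, and for general $W$ there is no such pair. Otherwise $\dim\Sigma=52$ by
Lemma \ref{nl}. The triples $(a,W,C)$ with $(C,\rho(a,W))\in\Sigma$ then form a
variety of dimension $52+74=126$, whose fiber over a general $W$ is finite.
\end{proof}

Lines and conics were dealt with in the Introduction, non-degenerate curves in
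Section \ref{non}, and all remaining curves in Theorem \ref{hyp}. The proof of
Theorem \ref{main} is complete.

\end{document}
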